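\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{{\mathbb T}^2}
\newcommand{\norm}[2]{\Vert #1 \Vert_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ddiv}{div}

\title[A Short Proof of Instability for the Critical QG]{A Short Proof of Nonlinear Instability for the Critically Dissipative Quasi-Geostrophic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedlander, Pavlovi\'c and Vicol that linearly unstable steady states of the critically dissipative quasi-geostrophic equation are nonlinearly unstable in $L^2$. An escaping solution is written down as a convergent series of exponentials.
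\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The temperature on the boundary of a rapidly rotating, stratified fluid is modeled by the surface quasi-geostrophic (QG) equation, see \cite{Pe,CMT}. When Ekman pumping and a steady source $f$ are taken into account, the equation reads
\begin{align}\label{eq:QG}
\partial_t \Theta + R(\Theta)\cdot\nabla\Theta + \Lambda\Theta = f .
\end{align}
Here $x\in\TT=({\mathbb R}/2\pi{\mathbb Z})^2$, $\Lambda=(-\Delta)^{1/2}$, and the velocity is $R(\Theta)=(\partial_2,-\partial_1)\Lambda^{-1}\Theta$. The dissipation is called critical because it has the same order as the transport term. Global regularity for $f=0$ is a theorem of Kiselev, Nazarov and Volberg \cite{KNV} and of Caffarelli and Vasseur \cite{CV}. For the forced problem see \cite{FPV,CTV}.

Friedlander, Pavlovi\'c and Vicol \cite{FPV} proved that a smooth steady state of \eqref{eq:QG} with unstable spectrum is nonlinearly unstable in $L^2$. Instability in $H^s$, $s>2$, was already available from the abstract theorem of \cite{FSV}. The proof in \cite{FPV} is a bootstrap on Duhamel's formula, in the manner of \cite{FPS}. It rests on the analyticity of the linearized semigroup, on a smoothing estimate for this semigroup in a negative norm, and on a bound for $\norm{\nabla\Theta(t)}{L^\infty}$ that is uniform in time. The last of these requires a forced version of the nonlocal maximum principle of \cite{KNV}. Bulut and Dong \cite{BD} carried the scheme over to supercritical dissipation. Their $L^2$ result, for logarithmically supercritical dissipation, also relies on a semigroup estimate and a global regularity theorem.

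In this article we prove the theorem of \cite{FPV} with no semigroup, no bootstrap, and no local or global existence theory. Given a suitable unstable eigenvalue $\mu$ of the linearized operator $L$, we exhibit an exact solution of \eqref{eq:QG} whose deviation from the steady state is
\begin{align}\label{eq:ansatz}
\sum_{j+k\geq 1} e^{(j\mu+k\bar\mu)t}\,\phi_{(j,k)}(x).
\end{align}
Each coefficient is found from the earlier ones by applying the nonlinearity, which costs one derivative, and then a resolvent of $L$, which returns one derivative. Criticality therefore causes no loss, and the series converges in a fixed Sobolev space when $t$ is sufficiently negative. Its sum is a nonzero solution that tends to zero as $t\to-\infty$. Starting this solution at earlier and earlier times gives the instability, and one application of Gr\"onwall's inequality shows that no other solution has the same data.

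Series of the form \eqref{eq:ansatz} are not new. They are the basis of Lyapunov's first method for ordinary differential equations \cite{Ly}, and of the parameterization method \cite{CFL}, which Reinhardt and Mireles James \cite{RM} use in computer-assisted studies of parabolic equations. Grenier's approach to instability \cite{G} truncates such an expansion and estimates the error. Grenier and Nguyen \cite{GN} sum the whole expansion in spaces of analytic functions. The closest work is that of Bian \cite{B}, whose abstract instability theorem uses the same series, the same recursion and the same choice of $\mu$ as we do. That theorem concerns analytic steady states. It assumes resolvent bounds in analytic norms, and absorbs the loss of derivatives by generator functions and a differential inequality of Hopf type. What we add is the observation that for \eqref{eq:QG} the Lax--Milgram theorem gives a uniform gain of one derivative. This covers all smooth steady states and reduces convergence to a quadratic inequality between numbers.

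It is also well known that a solution decaying backward in time yields instability in weak norms, see Lin and Zeng \cite{LZ}. General constructions of such solutions for equations that lose derivatives use maximal regularity \cite[Chapter~9]{Lu}, or an exponential dichotomy combined with a quasilinear Lyapunov--Perron iteration \cite{SZ}. None of the results mentioned in this introduction is used below.

\subsection*{Organization of the paper}
Section~\ref{sec:formulation} fixes the notation and states the result, Theorem~\ref{thm:main}. In Section~\ref{sec:linear} we bound the resolvent of $L$. In Section~\ref{sec:main} we sum the series and prove the theorem. The uniqueness lemma needed there is proved in Section~\ref{sec:unique}.

\section{Notation and statement of the result}\label{sec:formulation}

All scalar unknowns have zero mean on $\TT$. We write $H^s$ for the Sobolev space of such functions, with norm $\norm{v}{s}=\norm{\Lambda^s v}{L^2}$, so that $\norm{v}{r}\leq\norm{v}{s}$ for $r\leq s$. Functions are complex valued in spectral arguments. Solutions of evolution equations are real valued and are understood in the sense of distributions.

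The field $R(u)$ is divergence free, it is real when $u$ is real, and $\norm{R(u)}{s}=\norm{u}{s}$. We set
\begin{align*}
Q(u,v)=-R(u)\cdot\nabla v=-\ddiv\big(vR(u)\big).
\end{align*}
This bilinear expression has zero mean. Since the Sobolev spaces of order greater than one on $\TT$ are algebras,
\begin{align}\label{eq:Q}
\norm{Q(u,v)}{s-1}\leq C_s\norm{u}{s}\norm{v}{s},\qquad s>2 .
\end{align}

Let $\theta_0\in C^\infty(\TT)$ be a real steady solution of \eqref{eq:QG}, with velocity $q_0=R(\theta_0)$. Then $\Theta=\theta_0+\theta$ solves \eqref{eq:QG} exactly when
\begin{align}\label{eq:pert}
\partial_t\theta=L\theta+Q(\theta,\theta),
\end{align}
where
\begin{align}\label{eq:L}
Lv=-\Lambda v-q_0\cdot\nabla v-R(v)\cdot\nabla\theta_0 .
\end{align}
The operator $L$ is bounded from $H^s$ to $H^{s-1}$ for every $s$. Both $L$ and $Q$ commute with complex conjugation. We denote by $\sigma(L)$ the spectrum of $L$ over $L^2$ with domain $H^1$, that is, the set of $z\in{\mathbb C}$ for which $z-L:H^1\to L^2$ is not bijective. The notion of stability is the one in \cite{FPV}.

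\begin{definition}
Given Banach spaces $X$ and $Z$, the steady state $\theta_0$ is $(X,Z)$ nonlinearly stable if each $\rho>0$ admits a $\tilde\rho>0$ such that, for every datum $\theta(0)\in X$ with $\norm{\theta(0)}{Z}<\tilde\rho$,
\begin{enumerate}
\item[(i)] equation \eqref{eq:pert} has a solution $\theta\in C([0,\infty);X)$, and
\item[(ii)] this solution obeys $\norm{\theta(t)}{Z}<\rho$ for almost every $t\geq0$.
\end{enumerate}
Otherwise $\theta_0$ is $(X,Z)$ Lyapunov unstable.
\end{definition}

\begin{theorem}[Friedlander, Pavlovi\'c, Vicol]\label{thm:main}
Let $\theta_0$ be a smooth steady solution of \eqref{eq:QG} with zero mean. If $\sigma(L)$ meets the half plane $\re z>0$, then $\theta_0$ is $(H^1,L^2)$ Lyapunov unstable.
\end{theorem}

Besides \eqref{eq:Q} and the Sobolev embeddings, the proof uses only the Lax--Milgram theorem, the Fredholm alternative, and interpolation in the scale $H^s$.

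\section{The linearized operator}\label{sec:linear}

The first lemma says that the resolvent gains one derivative, uniformly in a right half plane.

\begin{lemma}\label{lemma:gain}
For each $s\geq 1/2$ there is a constant $K_s$ such that, whenever $\re z\geq K_s$, the map $z-L:H^s\to H^{s-1}$ is bijective and its inverse has norm at most $1$.
\end{lemma}

\begin{proof}
Suppose first that $s=m+1/2$ with $m\geq0$ an integer. Let
\begin{align*}
(u,v)_m=(\Lambda^m u,\Lambda^m v)_{L^2}=(\nabla^m u,\nabla^m v)_{L^2},
\end{align*}
where $\nabla^m$ is the tensor of all derivatives of order $m$. For smooth $v$ the Leibniz rule gives
\begin{align*}
\nabla^m Lv=-\Lambda\nabla^m v-q_0\cdot\nabla(\nabla^m v)+g,\qquad \norm{g}{L^2}\leq K_s\norm{v}{m},
\end{align*}
with $K_s$ depending only on $m$ and $\theta_0$. Because $q_0$ is real and divergence free, $q_0\cdot\nabla$ is skew-symmetric in $L^2$. Hence for $\re z\geq K_s$
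\begin{align*}
\re\,((z-L)v,v)_m\geq\norm{v}{s}^2+(\re z-K_s)\norm{v}{m}^2\geq\norm{v}{s}^2 .
\end{align*}
The pairing $(\cdot,\cdot)_m$ identifies $H^{s-1}=H^{m-1/2}$ isometrically with the antidual of $H^s=H^{m+1/2}$. So the form $((z-L)u,v)_m$ is bounded on $H^s$, and by density it is coercive with constant $1$. The Lax--Milgram theorem gives the claim.

If $m+1/2<s<m+3/2$, take $K_s=\max\{K_{m+1/2},K_{m+3/2}\}$. The inverses at the two endpoints agree on the smaller space, since $z-L$ is injective on $H^{m+1/2}$. By interpolation the inverse maps $H^{s-1}$ into $H^s$ with norm at most $1$.
\end{proof}

The second lemma shows that the spectrum is the same in every Sobolev space.

\begin{lemma}\label{lemma:fredholm}
Let $s\geq1/2$ and $z\in{\mathbb C}$. The map $z-L:H^s\to H^{s-1}$ fails to be bijective if and only if $L\phi=z\phi$ for some nonzero $\phi\in C^\infty$. In particular, every point of $\sigma(L)$ has a smooth eigenfunction, and $z-L:H^s\to H^{s-1}$ has a bounded inverse for every $z\notin\sigma(L)$.
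\end{lemma}

\begin{proof}
A smooth eigenfunction clearly prevents injectivity. Conversely, $z-L$ differs from the isomorphism $K_s-L$ by a multiple of the compact embedding $H^s\subset H^{s-1}$. If $z-L$ is not bijective, the Fredholm alternative provides a nonzero $\phi\in H^s$ with $L\phi=z\phi$. Take $K=\max\{K_s,K_{s+1}\}$. By Lemma~\ref{lemma:gain} the equation $(K-L)v=(K-z)\phi$ has a solution in $H^{s+1}$, and its only solution in $H^s$ is $\phi$. Thus $\phi\in H^{s+1}$, and by iteration $\phi\in C^\infty$. The last sentence of the lemma follows by comparison with the case $s=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We fix any $s>2$, for instance $s=3$, and deduce the theorem from the following statement.

\begin{proposition}\label{prop:backward}
Under the hypotheses of Theorem~\ref{thm:main} there are $\lambda>0$, $C>0$, $t_0\in{\mathbb R}$ and a real solution $\theta^*\in C((-\infty,t_0];H^s)$ of \eqref{eq:pert} such that
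\begin{align*}
\theta^*(t_0)\neq0\qquad\text{and}\qquad\norm{\theta^*(t)}{s}\leq Ce^{\lambda t}\quad\text{for all }t\leq t_0 .
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\frac12\norm{\theta^*(t_0)}{L^2}$. Given $\tilde\rho>0$, choose $T>0$ so large that the datum $\theta(0)=\theta^*(t_0-T)\in H^1$ has $L^2$ norm less than $\tilde\rho$. By Lemma~\ref{lemma:unique} below, every solution $\theta\in C([0,\infty);H^1)$ with this datum equals $\theta^*(t_0-T+t)$ for $0\leq t\leq T$. Therefore $\norm{\theta(T)}{L^2}=2\rho$, and by continuity $\norm{\theta(t)}{L^2}>\rho$ on an interval of times. So (i) and (ii) cannot both hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:backward}]
The number $\nu=\sup\{\re z:z\in\sigma(L)\}$ is positive by hypothesis and finite by Lemma~\ref{lemma:gain}. Pick $\mu\in\sigma(L)$ with $\lambda:=\re\mu>\nu/2$, and let $\phi$ be a smooth eigenfunction for $\mu$. Replacing $\phi$ by $i\phi$ if necessary, we may assume that $\re\phi\neq0$.

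Below, $\alpha,\beta,\gamma$ range over pairs of nonnegative integers other than $(0,0)$. For $\alpha=(j,k)$ we put
\begin{align*}
|\alpha|=j+k,\qquad z_\alpha=j\mu+k\bar\mu .
\end{align*}
If $|\alpha|\geq2$, then $\re z_\alpha=|\alpha|\lambda>\nu$, so $z_\alpha-L:H^s\to H^{s-1}$ has a bounded inverse by Lemma~\ref{lemma:fredholm}. By Lemma~\ref{lemma:gain}, this inverse has norm at most $1$ for all but finitely many $\alpha$. Hence there is a single constant $M$ with
\begin{align}\label{eq:M}
\norm{(z_\alpha-L)^{-1}}{H^{s-1}\to H^s}\leq M\qquad\text{for all }|\alpha|\geq2 .
\end{align}

Set $\phi_{(1,0)}=\phi$ and $\phi_{(0,1)}=\bar\phi$, and for $|\alpha|\geq2$ define $\phi_\alpha\in H^s$ recursively by
\begin{align}\label{eq:recursion}
(z_\alpha-L)\phi_\alpha=\sum_{\beta+\gamma=\alpha}Q(\phi_\beta,\phi_\gamma).
\end{align}
This identity also holds for $|\alpha|=1$, where the sum is empty. Conjugating it shows, by induction on $|\alpha|$, that $\overline{\phi_{(j,k)}}=\phi_{(k,j)}$.

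We now bound the numbers $a_n=\sum_{|\alpha|=n}\norm{\phi_\alpha}{s}$. With $A=MC_s$, the estimates \eqref{eq:Q} and \eqref{eq:M} give
\begin{align*}
a_n\leq A\sum_{l=1}^{n-1}a_l\,a_{n-l},\qquad n\geq2 .
\end{align*}
Let $r=1/(4Aa_1)$ and $S_n=\sum_{l=1}^n a_lr^l$. Then
\begin{align*}
S_1=\frac1{4A},\qquad S_{n+1}\leq\frac1{4A}+AS_n^2,
\end{align*}
and so $S_n\leq1/(2A)$ for all $n$ by induction. Since $|e^{z_\alpha t}|=e^{|\alpha|\lambda t}$, the series
\begin{align}\label{eq:series}
\theta^*(t)=\sum_\alpha e^{z_\alpha t}\phi_\alpha
\end{align}
converges absolutely and uniformly in $H^s$ on the half line $\{t:e^{\lambda t}\leq r\}$. Its sum is continuous, and it is real because the terms with indices $(j,k)$ and $(k,j)$ are conjugate. On this half line we also have
\begin{align}\label{eq:asymptotics}
\norm{\theta^*(t)}{s}\leq\frac{e^{\lambda t}}{2Ar},\qquad
\norm{\theta^*(t)-2\re(e^{\mu t}\phi)}{s}\leq\frac{e^{2\lambda t}}{2Ar^2}.
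\end{align}

Next we check the equation. As $z_{\beta+\gamma}=z_\beta+z_\gamma$, the recursion \eqref{eq:recursion} says that
\begin{align*}
\partial_t\big(e^{z_\alpha t}\phi_\alpha\big)=L\big(e^{z_\alpha t}\phi_\alpha\big)+\sum_{\beta+\gamma=\alpha}Q\big(e^{z_\beta t}\phi_\beta,\,e^{z_\gamma t}\phi_\gamma\big).
\end{align*}
By \eqref{eq:Q} and the boundedness of $L$, the sum over $\alpha$ of the right sides converges absolutely and uniformly in $H^{s-1}$ to $L\theta^*+Q(\theta^*,\theta^*)$. Thus \eqref{eq:series} may be differentiated term by term, and $\theta^*$ solves \eqref{eq:pert}.

Finally, choose times $t_n\to-\infty$ with $t_n\im\mu\in2\pi{\mathbb Z}$. By \eqref{eq:asymptotics} we have $e^{-\lambda t_n}\theta^*(t_n)\to2\re\phi\neq0$, so we may take $t_0=t_n$ for a large $n$.
\end{proof}

\begin{remark}
The instability is not due to a failure of existence, since the escaping solution has been constructed on all of $[0,T]$. Its datum is small in $H^s$, where $s>2$ is arbitrary, and the escape time satisfies $T\leq\lambda^{-1}\log(1/\norm{\theta(0)}{s})+O(1)$. The data differ from those used in \cite{FPV}, which are exact multiples of an eigenfunction. By \eqref{eq:asymptotics}, ours lie in the real span of $\re\phi$ and $\im\phi$ up to a quadratic correction.
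\end{remark}

\section{Uniqueness for the forced QG equation}\label{sec:unique}

It remains to record the usual weak-strong uniqueness argument in the class that appears in the definition of stability.

\begin{lemma}\label{lemma:unique}
Let $s>2$, and let $\theta\in C([0,T];H^1)$ and $\tilde\theta\in C([0,T];H^s)$ be real solutions of \eqref{eq:pert} with $\theta(0)=\tilde\theta(0)$. Then $\theta=\tilde\theta$ on $[0,T]$.
\end{lemma}

\begin{proof}
The difference $w=\theta-\tilde\theta$ satisfies
\begin{align*}
\partial_tw=-\Lambda w+Q(\theta_0+\theta,w)+Q(w,\theta_0+\tilde\theta).
\end{align*}
Since $H^1\subset L^4$, the map $Q$ is bounded from $H^1\times H^1$ to $L^{4/3}\subset H^{-1}$. Hence $w\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$, and we may pair the equation with $w$. The identity $\int Q(u,w)\,w\,dx=0$ holds for smooth $u,w$, and by density for $u,w\in H^1$. The dissipative term has the favorable sign, so
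\begin{align*}
\frac12\frac{d}{dt}\norm{w}{L^2}^2\leq\norm{\nabla(\theta_0+\tilde\theta)}{L^\infty}\norm{w}{L^2}^2 .
\end{align*}
The coefficient is bounded on $[0,T]$ because $s>2$. As $w(0)=0$, Gr\"onwall's inequality gives $w=0$.
\end{proof}

\begin{thebibliography}{CMT}

\bibitem[B]{B} D.~Bian, \emph{From linear to nonlinear instabilities with application to plasma columns}, arXiv:2606.15824 (2026).

\bibitem[BD]{BD} A.~Bulut and H.~Dong, \emph{Nonlinear instability for the surface quasi-geostrophic equation in the supercritical regime}, Comm. Math. Phys. \textbf{384} (2021); arXiv:1910.06955.

\bibitem[CFL]{CFL} X.~Cabr\'e, E.~Fontich and R.~de la Llave, \emph{The parameterization method for invariant manifolds III: overview and applications}, J. Differential Equations \textbf{218} (2005), 444--515.

\bibitem[CV]{CV} L.~Caffarelli and A.~Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. \textbf{171} (2010), 1903--1930.

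\bibitem[CMT]{CMT} P.~Constantin, A.~Majda and E.~Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994), 1495--1533.

\bibitem[CTV]{CTV} P.~Constantin, A.~Tarfulea and V.~Vicol, \emph{Long time dynamics of forced critical SQG}, Comm. Math. Phys. \textbf{335} (2015), 93--141.

\bibitem[FPS]{FPS} S.~Friedlander, N.~Pavlovi\'c and R.~Shvydkoy, \emph{Nonlinear instability for the Navier-Stokes equations}, Comm. Math. Phys. \textbf{264} (2006), 335--347.

\bibitem[FPV]{FPV} S.~Friedlander, N.~Pavlovi\'c and V.~Vicol, \emph{Nonlinear instability for the critically dissipative quasi-geostrophic equation}, Comm. Math. Phys. \textbf{292} (2009), 797--810; arXiv:0903.1391.

\bibitem[FSV]{FSV} S.~Friedlander, W.~Strauss and M.~Vishik, \emph{Nonlinear instability in an ideal fluid}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 187--209.

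\bibitem[G]{G} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.

\bibitem[GN]{GN} E.~Grenier and T.~T.~Nguyen, \emph{$L^\infty$ instability of Prandtl layers}, Ann. PDE \textbf{5} (2019); arXiv:1803.11024.

\bibitem[KNV]{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem[LZ]{LZ} Z.~Lin and C.~Zeng, \emph{Unstable manifolds of Euler equations}, Comm. Pure Appl. Math. \textbf{66} (2013), 1803--1836.

\bibitem[Lu]{Lu} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

\bibitem[Ly]{Ly} A.~M.~Lyapunov, \emph{The General Problem of the Stability of Motion}, Kharkov, 1892; English translation, Taylor \& Francis, London, 1992.

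\bibitem[Pe]{Pe} J.~Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, New York, 1987.

\bibitem[RM]{RM} C.~Reinhardt and J.~D.~Mireles James, \emph{Fourier-Taylor parameterization of unstable manifolds for parabolic partial differential equations: formalism, implementation and rigorous validation}, Indag. Math. \textbf{30} (2019), 39--80.

\bibitem[SZ]{SZ} J.~Shatah and C.~Zeng, \emph{Invariant manifolds for capillary waves and a class of quasilinear PDEs}, arXiv:2602.17844 (2026).

\end{thebibliography}

\end{document}
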